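\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CJ}{\mathcal{J}}

\begin{document}

\title{The Approximability of Cell Association and Power Planning in Load-Coupled Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The load-coupling equations tell whether a given configuration of a cellular network can carry a given demand. We study the problem they are meant to serve: choosing serving areas and transmit powers to maximize the demand that can be carried. For $n$ cells with arbitrary gains, we give a polynomial-time algorithm that comes within a factor arbitrarily close to $(1+1/\gamma)\ln(1+\gamma)$ of every configuration whose SINRs are at most $\gamma$. It divides at most $n-1$ pixels of the service area between cells. We prove that, for every $\gamma>0$, no smaller factor is attainable unless P\,=\,NP. In particular, for links with a peak spectral efficiency of $R\ge1$ nats, the approximation threshold is exactly $R/(1-e^{-R})$. With fixed transmit powers the threshold is exponentially larger: it equals $\sqrt{\Gamma}$ up to a factor $O(\sqrt{\log\Gamma})$, where $\Gamma$ is the largest signal-to-noise ratio.
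\end{abstract}

\begin{IEEEkeywords}
approximation algorithms, cell association, cell load coupling, hardness of approximation, network planning, power control
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

To plan a cellular network is to find, among very many configurations, one that carries as much traffic as possible. Two basic choices are which cell serves each part of the service area and how much power each cell uses. In an OFDMA network such as LTE, these choices interact through the cell loads. A cell that takes on more traffic transmits more often, which lowers the rates in other cells and raises their loads in turn. Siomina and Yuan \cite{SiYu12} analyzed the resulting load-coupling equations, proved that they have at most one solution, and characterized when it exists. Their analysis tells a planner how to evaluate a configuration, and leaves open how to find a good one. Later work has shown several versions of this search to be NP-hard, and has developed heuristics and bounds based on integer programming. To our knowledge, no polynomial-time method for it has a guarantee relative to the optimum, and no limit on such guarantees has been established.

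In this paper, we determine how well the search can be carried out in polynomial time, for arbitrary gains and demands. The objective is the capacity of a plan, that is, the largest factor by which the demand can be scaled without overloading a cell. The answer is governed by the function
\begin{equation}
\label{eq:phi}
\varphi(\gamma)=\Big(1+\frac1\gamma\Big)\ln(1+\gamma)
\end{equation}
of the signal-to-interference-and-noise ratio (SINR). First, we give an algorithm that computes serving areas, powers and loads by linear programming. Against any competing plan, it loses at most the average of $\varphi$ over the resource units of that plan's worst cell, up to a factor arbitrarily close to one. The loss does not depend on the size of the network. Second, we prove that this guarantee is the best possible, for every finite distribution of SINR values, unless P\,=\,NP. This gives the exact approximation threshold of the problem. Third, we treat fixed powers, as assumed in \cite{SiYu12}. In terms of the largest signal-to-noise ratio (SNR) $\Gamma$, the threshold then lies between $\frac1{13}\sqrt{\Gamma/\ln(1+\Gamma)}$ and $4\sqrt\Gamma$, whereas with power control it is $\ln\Gamma+o(1)$. Fourth, our plans divide the traffic of at most $n-1$ pixels between cells, and we show that no constant factor is attainable if division is forbidden altogether.

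Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model} defines the planning problem. Section~\ref{sec:property} compares it with a linear system, from which Section~\ref{sec:algorithm} derives the algorithm. The matching hardness result is proved in Section~\ref{sec:hardness}, and fixed powers are the subject of Section~\ref{sec:fixed}. Section~\ref{sec:numerical} evaluates the bounds, and Section~\ref{sec:conclusion} concludes.

\section{Related Works}
\label{sec:related}

The load-coupling model goes back to \cite{SiFuFo09,MaKo10}. Following \cite{SiYu12}, its fixed point has been studied through interference functions and positive concave mappings \cite{FeFe12,CaShSt16}. For given serving areas, Ho et al.\ \cite{HoYuLeSu15} showed that full load minimizes energy and gave an algorithm for the corresponding powers. The model has also been extended to non-orthogonal access \cite{YoYuLe18}.

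Much less is known when the serving areas are variables. Cell offsets for load balancing are optimized in \cite{SiYu12b}. You and Yuan \cite{YoYu17} proved that minimizing the total or the maximum load by association with joint transmission is NP-hard, and gave a mixed-integer bounding scheme and an improvement heuristic. Range assignment with power optimization is NP-hard as well \cite{YoLeYu16}. Iterative methods for association, load and power appear in \cite{YaXuSh18}. If the interference is taken to be constant, fractional association is a convex problem \cite{YeRoCh13}, but the coupling is lost; see \cite{AnSiYe14} for a survey.

A parallel line of research concerns systems in which the signals of a cell's own users count as interference. In the uplink, joint association and power control is solved by a fixed-point iteration \cite{YaHu95,Ha95}. In the downlink with a power limit per cell, the max-min problem with one serving cell per user is NP-hard \cite{SuHoLu15}. Van Chien et al.\ \cite{VaBjLa16} observed, for massive MIMO, that the downlink constraints become linear if a user may be served by several cells, and solved the max-min problem by bisection. Our linear system has the same form as theirs, and our count of divided pixels is the basic-solution argument of Lenstra, Shmoys and Tardos \cite{LeShTa90}. The new elements are the comparison of such systems with the load-coupled network and the proof that the resulting loss is unavoidable.

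Our reductions start from a theorem of Guruswami and Lee \cite{GuLe18} on hypergraph coloring. The use of coloring to make packing constraints hard to approximate follows work on vector scheduling \cite{ChKh04,Sa21}. Detecting active cells through the interference they cause at a test user is also the idea of the reduction in \cite{YoYu17}. That reduction proves the hardness of exact optimization, and the constructions needed to obtain a gap are different.

\section{The System Model}
\label{sec:model}

Let $\CN=\{1,\dots,n\}$ be the set of cells and $\CJ$ a set of $m$ pixels. Cell $i$ has maximum power $P_i$ per resource unit and gain $g_{ij}\ge0$ to pixel $j$, and the noise power is $\sigma^2$. We work with the SNR values $G_{ij}=P_ig_{ij}/\sigma^2$, and write $\Gamma$ for an upper bound on them. Pixel $j$ \emph{hears} cell $i$ if $G_{ij}>0$, and we assume that every pixel hears some cell. The demand $d_j>0$ of pixel $j$ is measured in nats and normalized by the resources of one cell. In the notation of \cite{SiYu12}, it is the demand in bits multiplied by $\ln(2)/(KB)$. All $G_{ij}$ and $d_j$ are rational.

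A \emph{plan} $\pi$ gives each cell a power level $p_i\in[0,1]$, relative to $P_i$, and specifies the share $y_{ij}\ge0$ of its resources used for pixel $j$. We require $y_{ij}=0$ if $p_iG_{ij}=0$. The load of cell $i$ is $\rho_i=\sum_jy_{ij}$, which must be at most one, and its average power is $x_i=p_i\rho_i$. The cell is \emph{active} if $\rho_i>0$. The total power received in pixel $j$, and the SINR of cell $i$ there, are
\begin{equation}
\label{eq:sinr}
T_j=1+\sum_{k\in\CN}G_{kj}x_k,\qquad
\gamma_{ij}=\frac{G_{ij}p_i}{T_j-G_{ij}x_i}.
\end{equation}
The rate of pixel $j$ and the \emph{capacity} of the plan are
\begin{equation}
\label{eq:capacity}
r_j=\sum_{i\in\CN}y_{ij}\ln(1+\gamma_{ij}),\qquad
C(\pi)=\min_{j\in\CJ}\frac{r_j}{d_j}.
\end{equation}
The planning problem is to maximize $C(\pi)$. A pixel is \emph{divided} if $y_{ij}>0$ for more than one cell. This means that its traffic is distributed over these cells; no joint transmission is involved.

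This is the model of \cite{SiYu12} with the configuration left free. To see this, take a plan without divided pixels and let $\CJ_i$ be the area served by cell $i$. Put $f_i(\boldsymbol\rho)=\sum_{j\in\CJ_i}d_j/\ln(1+\gamma_{ij})$, regarded as a function of the loads. If $C(\pi)\ge1$, then $\boldsymbol\rho\ge\boldsymbol f(\boldsymbol\rho)$. As $\boldsymbol f$ is continuous and monotone, its iterates from $\boldsymbol\rho$ decrease to a solution of the load-coupling system $\boldsymbol\rho=\boldsymbol f(\boldsymbol\rho)$ in $[0,1]^n$. Conversely, any such solution defines a plan of capacity one. A divided pixel corresponds to several pixels with identical gains.

We also consider two variants. In the \emph{fixed-power} problem, $p_i=1$ for all $i$. In the problem with \emph{peak efficiency} $R$, which reflects a highest modulation and coding scheme, $\ln(1+\gamma_{ij})$ in \eqref{eq:capacity} is replaced by $\min\{\ln(1+\gamma_{ij}),R\}$. Sites and antenna patterns are given. A hard budget on the number of sites would make it a set cover problem to decide whether any plan has positive capacity, and would rule out every approximation factor.

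An algorithm has \emph{ratio} $A$ if it always returns a plan with at least $1/A$ times the optimal capacity. The \emph{approximation threshold} of a problem is the infimum of the ratios of polynomial-time algorithms, assuming P\,$\ne$\,NP.

\section{Fundamental Properties}
\label{sec:property}

The difficulty of association comes from the denominator in \eqref{eq:sinr}, which depends on the serving cell. We replace it by $T_j$, which does not. For a number $t\ge0$, consider the following linear system in the variables $w_{ij}\ge0$, where $w_{ij}=0$ if $G_{ij}=0$:
\begin{subequations}
\label{eq:lp}
\begin{align}
u_i=\sum_{j\in\CJ}w_{ij}&\le1, && i\in\CN,\\
\sum_{i\in\CN}c_{ij}w_{ij}&\ge t\,d_j\Big(b+\sum_{k\in\CN}G_{kj}u_k\Big), && j\in\CJ.
\end{align}
\end{subequations}
Until Section~\ref{sec:fixed} we take $c_{ij}=G_{ij}$ and $b=1$. The variable $w_{ij}$ is then the average power that cell $i$ spends on pixel $j$.

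For given serving areas, \eqref{eq:lp} reduces to the inequalities
\[
1\ge u_i\ge t\sum_{j\in\CJ_i}\frac{d_j}{G_{ij}}\Big(1+\sum_{k}G_{kj}u_k\Big).
\]
The off-diagonal coefficients $\sum_{j\in\CJ_i}d_jG_{kj}/G_{ij}$ are those of the linear system that decides solution existence in \cite{SiYu12}. That system has a zero diagonal, whereas here the diagonal is the demand of the cell. The two lemmas below measure the price of this change.

\begin{lemma}
\label{lem:toplan}
Let $\boldsymbol w$ solve \eqref{eq:lp} for $t$. Put $p_i=u_i$, and $y_{ij}=w_{ij}/u_i$ if $u_i>0$, with $y_{ij}=0$ otherwise. This plan has capacity at least $t$, also under any peak efficiency $R\ge1$.
\end{lemma}

\begin{IEEEproof}
Active cells have load one, so $x_i=p_i=u_i$ for all $i$. Hence $\gamma_{ij}/(1+\gamma_{ij})=G_{ij}u_i/T_j$. Since $\min\{\ln(1+\gamma),1\}\ge\gamma/(1+\gamma)$, the rate of pixel $j$ is at least $\sum_iG_{ij}w_{ij}/T_j\ge td_j$.
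\end{IEEEproof}

For the converse direction we need $\varphi$. Its derivative is $(\gamma-\ln(1+\gamma))/\gamma^2$, so it is increasing, and
\begin{equation}
\label{eq:phibounds}
1\le\varphi(\gamma)\le1+\ln(1+\gamma).
\end{equation}
For a plan of positive capacity, define
\begin{equation}
\label{eq:Phi}
\Phi(\pi)=\max_{i:\,\rho_i>0}\ \sum_{j:\,y_{ij}>0}\frac{y_{ij}}{\rho_i}\,\varphi(\gamma_{ij}).
\end{equation}
Let $\eta(\pi)$ be defined in the same way, with $\ln(1+\gamma_{ij})$ in place of $\varphi(\gamma_{ij})$. It is the largest mean spectral efficiency of a cell.

\begin{lemma}
\label{lem:tolp}
For every plan $\pi$ of positive capacity, \eqref{eq:lp} is feasible for $t=C(\pi)/\Phi(\pi)$. Under peak efficiency $R$, it is feasible for $t=(1-e^{-R})C(\pi)/R$.
\end{lemma}

\begin{IEEEproof}
Write $\Phi=\Phi(\pi)$, and let $r_{ij}=y_{ij}\ln(1+\gamma_{ij})$ be the rate that cell $i$ delivers to pixel $j$. Put $w_{ij}=r_{ij}T_j/(\Phi G_{ij})$ if $y_{ij}>0$, and $w_{ij}=0$ otherwise. For $y_{ij}>0$, \eqref{eq:sinr} gives
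\[
\frac{T_j}{G_{ij}}=\frac{p_i}{\gamma_{ij}}+x_i\le p_i\Big(1+\frac1{\gamma_{ij}}\Big).
\]
Therefore
\[
u_i\le\frac{p_i}{\Phi}\sum_{j:\,y_{ij}>0}y_{ij}\varphi(\gamma_{ij})\le p_i\rho_i=x_i\le1.
\]
It follows that $T_j\ge1+\sum_kG_{kj}u_k$, and so
\[
\sum_iG_{ij}w_{ij}=\frac{r_jT_j}{\Phi}\ge\frac{C(\pi)}{\Phi}\,d_j\Big(1+\sum_kG_{kj}u_k\Big).
\]

Under peak efficiency $R$, use the truncated rates and $\Phi=\varphi(e^R-1)=R/(1-e^{-R})$. The function $(1+1/\gamma)\min\{\ln(1+\gamma),R\}$ increases up to $\gamma=e^R-1$ and decreases afterwards. It is thus at most $\Phi$, and the same calculation applies.
\end{IEEEproof}

The argument also covers competitors that use individual powers or superposition coding inside a cell, as long as other cells are treated as noise at their average power. If such a scheme spends average power $z_{ij}$ on pixel $j$, with $\sum_jz_{ij}\le x_i$, then $r_{ij}\le G_{ij}z_{ij}/(T_j-G_{ij}x_i)$. Hence $r_{ij}T_j/G_{ij}\le z_{ij}+r_{ij}x_i$, and the proof goes through with $\Phi=1+\max_i\sum_jr_{ij}$.

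\section{Computing a Plan and Upper Bounding}
\label{sec:algorithm}

Let $t^*$ be the largest $t$ for which \eqref{eq:lp} is feasible; it exists by compactness. We state the next lemma for general coefficients, for use in Section~\ref{sec:fixed}.

\begin{lemma}
\label{lem:solve}
Let $b\ge1$ and $c_{ij}\ge0$ be rational, with $c_{ij}>0$ exactly when $G_{ij}>0$, and let $\epsilon\in(0,1)$. In time polynomial in the input size and $\log(1/\epsilon)$, one can find $t\ge(1-\epsilon)t^*$ and a solution of \eqref{eq:lp} for $t$ in which at most $n-1$ pixels have more than one positive $w_{ij}$.
\end{lemma}

\begin{IEEEproof}
Feasibility is monotone in $t$. The choice $w_{ij}=1/m$ for all pairs with $G_{ij}>0$, and the bound $w_{ij}\le1$, give
\[
\min_j\frac{\sum_ic_{ij}}{m\,d_j(b+\sum_kG_{kj})}\le t^*\le\min_j\frac{\sum_ic_{ij}}{d_j}.
\]
Both bounds are positive and have polynomial length. Bisection, with one linear program per step, therefore finds a solution $\boldsymbol w'$ for some $t'\ge(1-\epsilon)t^*$ in polynomial time.

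Let $u_i'=\sum_jw'_{ij}$. Now maximize $t$ over non-negative $t$, $w_{ij}$ and slack variables $z_i$, subject to the $m+n$ equations
\[
\sum_ic_{ij}w_{ij}=t\,d_j\Big(b+\sum_kG_{kj}u'_k\Big),\qquad \sum_jw_{ij}+z_i=u_i'.
\]
This linear program is bounded. Scaling down the variables of each pixel in $\boldsymbol w'$ shows that its optimum is at least $t'>0$. A basic optimal solution has at most $m+n$ positive variables. One of them is $t$, and each pixel needs at least one, so at most $n-1$ pixels have two or more. Since $u_i\le u_i'$, this solution satisfies \eqref{eq:lp}.
\end{IEEEproof}

The algorithm applies Lemma~\ref{lem:solve} and converts the result by Lemma~\ref{lem:toplan}. It needs no information about the SINRs of the plans it competes with.

\begin{theorem}
\label{theo:algorithm}
For every instance and $\epsilon\in(0,1)$, the algorithm runs in time polynomial in the input size and $\log(1/\epsilon)$, and returns a plan $\hat\pi$ with at most $n-1$ divided pixels such that
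\begin{equation}
\label{eq:guarantee}
C(\hat\pi)\ge(1-\epsilon)\,\frac{C(\pi)}{\Phi(\pi)}
\end{equation}
for every plan $\pi$ of positive capacity. Here $\Phi(\pi)\le1+\eta(\pi)$, and $\Phi(\pi)\le\varphi(\gamma)$ if all SINRs used by $\pi$ are at most $\gamma$. Under peak efficiency $R\ge1$, \eqref{eq:guarantee} holds with $R/(1-e^{-R})$ in place of $\Phi(\pi)$.
\end{theorem}

\begin{IEEEproof}
Lemmas~\ref{lem:toplan} and \ref{lem:solve} give $C(\hat\pi)\ge(1-\epsilon)t^*$, and Lemma~\ref{lem:tolp} bounds $t^*$ from below. The bounds on $\Phi(\pi)$ follow from \eqref{eq:phibounds} and the monotonicity of $\varphi$.
\end{IEEEproof}

Since no SINR exceeds $\Gamma$, the same computation confines the optimal capacity to the interval $[t^*,\varphi(\Gamma)t^*]$.

When pixels aggregate many users, each user can be given a single serving cell at little cost. Suppose that pixel $j$ holds $N_j$ users of equal demand, and let $\lambda_{ij}=G_{ij}w_{ij}/\sum_kG_{kj}w_{kj}$. By the proof of Lemma~\ref{lem:toplan}, cell $i$ delivers at least $\lambda_{ij}td_j$ to the pixel. This suffices for $\lfloor(N_j+n)\lambda_{ij}\rfloor$ users at rate $td_j/(N_j+n)$ each, and these numbers add up to at least $N_j$. The guarantee thus weakens by a factor of at most $1+n/\min_jN_j$.

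\section{Optimality of the Guarantee}
\label{sec:hardness}

The loss in Theorem~\ref{theo:algorithm} comes from replacing $\ln(1+\gamma)$ by $\gamma/(1+\gamma)$. One might hope to recover it by a better algorithm. We show that this is impossible. The idea is that a pixel can have a high SINR only if a few cells dominate what it receives, and that selecting dominant cells which do not disturb the rest of the network is hard. We use the following published result.

\begin{theorem}[Guruswami and Lee \cite{GuLe18}]
\label{theo:gl}
Fix integers $Q,q,c\ge2$. Given a hypergraph in which every edge has $Qq$ vertices, it is NP-hard to distinguish between the following cases: (i) the vertices can be colored with $q$ colors so that every edge contains each color at least $Q-1$ times; (ii) every coloring with $c$ colors has a monochromatic edge.
\end{theorem}

We take $Q=c=q$, so that every edge of the hypergraph $(V,E)$ has $q^2$ vertices. In case (i), no color occurs more than $q^2-(q-1)^2<2q$ times in an edge. We call such a coloring, and a hypergraph that has one, \emph{balanced}. In case (ii) we call the hypergraph \emph{uncolorable}.

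All our reductions share one component. For each vertex $v$ and color $a$, the network contains a non-empty set $A(v,a)$ of \emph{label cells}. These sets are disjoint and have constant size. Fix a rational $g\in(0,1]$. For every edge $e$, every color $a$, and every way to choose one cell from each of the sets $A(v,a)$, $v\in e$, we add $q^2$ \emph{probe} pixels. Each probe has demand $g/3$ and its own \emph{guard} cell, which is heard nowhere else. A probe hears its guard with SNR $g$, each of the $q^2$ chosen label cells with SNR $g/(2q)$, and no other cell. For fixed $q$, the number of probes is $O(|E|)$.

\begin{lemma}
\label{lem:probe}
(a) Let $\chi$ be a balanced coloring, and suppose that all active label cells lie in the sets $A(v,\chi(v))$. Then every guard, at full power and full load, meets the demand of its probe with an SINR of at most $g$.

(b) If the hypergraph is uncolorable, then for every plan of capacity $t>0$ there is a vertex all of whose label cells satisfy $x_i\le\theta$, where $\theta=9/(gqt)$.
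\end{lemma}

\begin{IEEEproof}
(a) A probe hears at most $2q$ active label cells, so its interference is at most $g\le1$. Its SINR lies in $[g/2,g]$, and $\ln(1+g/2)\ge g/(2+g)\ge g/3$.

(b) Suppose that every vertex has a label cell with $x_i>\theta$; in particular $\theta<1$. Choose one such cell for each vertex, and give the vertex the color of that cell. Some edge is monochromatic. Consider the $q^2$ probes that belong to this edge and the chosen cells.

At each of these probes, the label cells cause interference above $q^2\theta g/(2q)$. The SINR of the guard, and hence the rate it delivers, is therefore below $2/(q\theta)$. The $q^2$ label cells have total load at most $q^2$, and SINR at most $g/(2q)$ at these probes. Thus one of the $q^2$ probes receives from them a rate of at most $g/(2q)<1/(q\theta)$. For that probe we obtain $tg/3<3/(q\theta)$, contrary to the definition of $\theta$.
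\end{IEEEproof}

We now add pixels that need a dominant label cell in order to be served efficiently. Fix a rational $\bar G\ge g$ and positive weights $\alpha_1,\dots,\alpha_S$ with sum one. For $s=1,\dots,S$, fix rationals $\beta_s\ge0$ and $D_s>0$ such that
\begin{equation}
\label{eq:Ds}
D_s\le\alpha_s\ln\Big(1+\frac{\bar G}{1+\beta_s\bar G}\Big).
\end{equation}
Let $M\ge2$ be an integer with $M-1\ge\max_s\beta_s$. The set $A(v,a)$ consists of $M$ cells $(v,a,\ell)$, $\ell=1,\dots,M$. Each vertex $v$ also has pixels $(v,\ell,s)$, with demand $D_s$. For every color $a$, pixel $(v,\ell,s)$ hears cell $(v,a,\ell)$ with SNR $\bar G$, and the cells $(v,a,\ell')$, $\ell'\ne\ell$, with SNR $\beta_s\bar G/(M-1)$. It hears no other cell. Together with the probes and guards, this defines a network in which all SNRs are at most $\bar G$.

\begin{lemma}
\label{lem:gap}
(a) If the hypergraph is balanced, this network has a plan of capacity at least one, with full power in all active cells and no divided pixel. In this plan, each active label cell uses the share $\alpha_s$ of its resources at SINR $\bar G/(1+\beta_s\bar G)$, for every $s$, and each guard has SINR at most $g$.

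(b) If the hypergraph is uncolorable, every plan has capacity at most
\begin{equation}
\label{eq:nobound}
\frac{1}{\sum_s(1+\beta_s)D_s}+\frac{9\bar G}{gq}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
(a) Let $\chi$ be a balanced coloring. Activate the guards and the cells $(v,\chi(v),\ell)$, at full power and full load. Let cell $(v,\chi(v),\ell)$ give the share $\alpha_s$ to pixel $(v,\ell,s)$. The interference in this pixel is $\beta_s\bar G$, so its demand is met by \eqref{eq:Ds}. Lemma~\ref{lem:probe}(a) takes care of the probes.

(b) Consider a plan of capacity $t>0$, with $v$ and $\theta$ as in Lemma~\ref{lem:probe}(b). If $\bar G\theta\ge1$, then $t\le9\bar G/(gq)$ and we are done. Assume that $\bar G\theta<1$. Below, $i$ ranges over the label cells of $v$, and $X=\sum_ix_i$.

For a pixel $j=(v,\ell,s)$ we have $T_j\ge1$, and hence $T_j-G_{ij}x_i\ge(1-\bar G\theta)T_j$. Using $\ln(1+\gamma)\le\gamma$ and $G_{ij}\le\bar G$, we obtain
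\begin{equation}
\label{eq:onepixel}
(1-\bar G\theta)\,tD_sT_j\le\bar G\sum_ip_iy_{ij}.
\end{equation}
In particular, $X>0$. Now add \eqref{eq:onepixel} over all $\ell$ and $s$. The right-hand sides add up to at most $\bar G\sum_ip_i\rho_i=\bar GX$. For fixed $s$, each label cell of $v$ is heard with SNR $\bar G$ in one of the $M$ pixels and with SNR $\beta_s\bar G/(M-1)$ in the others, so
\[
\sum_{\ell=1}^MT_{(v,\ell,s)}=M+(1+\beta_s)\bar GX\ge(1+\beta_s)\bar GX.
\]
Dividing by $\bar GX$ gives $(1-\bar G\theta)\,t\sum_s(1+\beta_s)D_s\le1$. As $\bar G\theta t=9\bar G/(gq)$, this is \eqref{eq:nobound}.
\end{IEEEproof}

\begin{theorem}
\label{theo:hard}
Fix SINR values $\bar\gamma_1,\dots,\bar\gamma_S>0$, positive weights $\alpha_1,\dots,\alpha_S$ with sum one, and $\epsilon>0$. Let $\Phi_0=\sum_s\alpha_s\varphi(\bar\gamma_s)$. It is NP-hard to distinguish between the following cases.
\begin{enumerate}
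\item There is a plan $\pi$ with $C(\pi)\ge1$ in which the resources of every active cell can be partitioned into shares $\alpha_1,\dots,\alpha_S$, with SINR at most $\bar\gamma_s$ in share $s$. In particular, $\Phi(\pi)\le\Phi_0$.
\item Every plan has capacity at most $1/\Phi_0+\epsilon$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Choose rational numbers $\beta_s\ge1/\bar\gamma_s$ and $0<g\le\min\{1,\bar\gamma_1,\dots,\bar\gamma_S\}$. Let $\beta_s$ approach $1/\bar\gamma_s$, let $\bar G$ grow, and let $D_s$ approach its bound in \eqref{eq:Ds}. Then $(1+\beta_s)D_s$ tends to $\alpha_s\varphi(\bar\gamma_s)$. We can therefore fix these parameters so that the first term of \eqref{eq:nobound} is at most $1/\Phi_0+\epsilon/2$. Next, fix $q$ so large that the second term is at most $\epsilon/2$.

All parameters are constants, so the network is built in polynomial time. Since $\bar G/(1+\beta_s\bar G)\le\bar\gamma_s$, Lemma~\ref{lem:gap} shows that balanced hypergraphs give the first case and uncolorable ones the second. The result follows from Theorem~\ref{theo:gl}.
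\end{IEEEproof}

Theorems~\ref{theo:algorithm} and \ref{theo:hard} together settle the approximability of planning with power control.

\begin{corollary}
\label{cor:threshold}
Assume P\,$\ne$\,NP.
\begin{enumerate}
\item For every $\gamma>0$, the infimum of the factors that a polynomial-time algorithm can guarantee against all plans with SINRs at most $\gamma$ is $\varphi(\gamma)$.
\item For every $\eta>0$, the corresponding infimum against all plans with $\eta(\pi)\le\eta$ is $1+\eta$.
\item For every peak efficiency $R\ge1$, the approximation threshold is $R/(1-e^{-R})$.
\item For every rational SNR bound $\Gamma>0$, the approximation threshold lies between $\ln(1+\Gamma)$ and $(1+1/\Gamma)\ln(1+\Gamma)$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
All upper bounds follow from Theorem~\ref{theo:algorithm}. For the lower bounds, note that the capacity of a given plan can be evaluated accurately in polynomial time. An algorithm with a better factor would thus distinguish the two cases of the relevant gap problem.

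For 1), apply Theorem~\ref{theo:hard} with $S=1$. For 3), do the same with $\bar\gamma_1=e^R-1$. The truncation does not affect the plan of the first case, and can only lower the capacities in the second.

For 2), take $S=2$ and let $\bar\gamma_1\to0$ and $\bar\gamma_2\to\infty$, with the weights determined by $\sum_s\alpha_s\ln(1+\bar\gamma_s)=\eta$. Then $\alpha_1\to1$ and $\Phi_0\ge\alpha_1+\alpha_2\ln(1+\bar\gamma_2)\to1+\eta$.

For 4), apply Lemma~\ref{lem:gap} with $S=1$, $\beta_1=0$, $\bar G=\Gamma$ and $g=\min\{1,\Gamma\}$, taking $D_1$ close to $\ln(1+\Gamma)$ and $q$ large.
\end{IEEEproof}

The same network explains why a few divided pixels must be tolerated.

\begin{corollary}
\label{cor:undivided}
Fix any rational SNR bound $\Gamma>0$. If divided pixels are forbidden, then no polynomial-time algorithm has a constant ratio, with or without power control, unless P\,=\,NP.
\end{corollary}

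\begin{IEEEproof}
Use the network from part 4) above. In the balanced case, the plan of Lemma~\ref{lem:gap}(a) is admissible. In the uncolorable case, take a plan of capacity $t>0$ and the vertex $v$ of Lemma~\ref{lem:probe}(b). A pixel of $v$ is served by a single cell $i$, so $tD_1\le\Gamma x_i\le9\Gamma/(gqt)$. Hence $t^2\le9\Gamma/(gqD_1)$, which tends to zero as $q$ grows.
\end{IEEEproof}

\section{Planning with Fixed Powers}
\label{sec:fixed}

We now let $p_i=1$ for all cells, so that $x_i=\rho_i$, and assume that $\Gamma\ge1$. A cell can then lower the interference it causes only by lowering its load, and the conversion in Lemma~\ref{lem:toplan} is not available. System \eqref{eq:lp} can still be used, with different coefficients. For $\kappa\ge\sqrt\Gamma$, let
\[
c(G)=\kappa\ln(1+G/\kappa).
\]

\begin{lemma}
\label{lem:fixedrate}
In every fixed-power plan, for all $i$ and $j$,
\[
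\frac{c(G_{ij})}{\kappa+T_j}\le\ln(1+\gamma_{ij})\le4\kappa\,\frac{c(G_{ij})}{\kappa+T_j}.
\]
\end{lemma}

\begin{IEEEproof}
We omit the indices, and repeatedly use the concavity inequality
\begin{equation}
\label{eq:concave}
\ln(1+\lambda z)\ge\lambda\ln(1+z),\qquad 0\le\lambda\le1,\ z\ge0.
\end{equation}
Since $\gamma\ge G/(\kappa+T)$, the lower bound is \eqref{eq:concave} with $\lambda=\kappa/(\kappa+T)$ and $z=G/\kappa$.

For the upper bound, let $I=T-G\rho\ge1$, so that $\gamma=G/I$ and $T\le I+G$. The function $(I+G)\ln(1+G/I)$ is non-increasing in $I$. Hence
\[
(\kappa+T)\ln(1+\gamma)\le(\kappa+1)\ln(1+G)+G\ln(1+G).
\]
By \eqref{eq:concave} with $\lambda=1/\kappa$ and $z=G$, we have $\ln(1+G)\le c(G)$, so the first term is at most $2\kappa c(G)$. By \eqref{eq:concave} with $\lambda=G/\kappa^2$ and $z=\kappa$, we have $G\ln(1+\kappa)\le\kappa c(G)$. As $\ln(1+G)\le2\ln(1+\kappa)$, the second term is at most $2\kappa c(G)$ as well.
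\end{IEEEproof}

\begin{theorem}
\label{theo:fixedalg}
For every $\epsilon>0$, the fixed-power problem has a polynomial-time algorithm with ratio $(4+\epsilon)\sqrt\Gamma$ whose plans have at most $n-1$ divided pixels.
\end{theorem}

\begin{IEEEproof}
In \eqref{eq:lp}, take $c_{ij}=c(G_{ij})$ and $b=1+\kappa$, and identify $w_{ij}$ with $y_{ij}$. By Lemma~\ref{lem:fixedrate}, a solution for $t$ is a plan of capacity at least $t$, and a plan of capacity $t$ is a solution for $t/(4\kappa)$. Choose a rational $\kappa$ slightly above $\sqrt\Gamma$, round each $c_{ij}$ down to a rational number with a small relative error, and apply Lemma~\ref{lem:solve}.
\end{IEEEproof}

The square root cannot be avoided. The reason is that, with fixed powers, even a small load in one cell can deprive distant pixels of their usual server, and thereby force load onto further cells. The next proof arranges this effect in a tree, which makes every vertex select a color.

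\begin{theorem}
\label{theo:fixedhard}
Fix a rational $\Gamma\ge1$, and let $t_0=\sqrt{162\ln(1+\Gamma)/\Gamma}$. For networks with SNRs at most $\Gamma$, it is NP-hard to distinguish between the following cases.
\begin{enumerate}
\item There is a fixed-power plan of capacity at least one, without divided pixels, that uses only SINRs of at most one.
\item Every fixed-power plan has capacity less than $t_0$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Let $\Lambda=\ln(1+\Gamma)$ and $N=\lceil\Gamma\rceil$. Choose $L$ with $q=2^L>\Gamma$, and identify the colors with the binary words of length $L$.

For each vertex $v$, we build a tree of pixels of depths $1,\dots,L$, all with demand $1/3$. There is one root pixel, at depth one. Every tree pixel has two \emph{branch} cells of its own, marked 0 and 1. Each branch cell of a pixel at depth $h<L$ is the \emph{parent} of $N$ new pixels at depth $h+1$. The root hears its two branch cells with SNR one. Every other tree pixel hears its two branch cells and its parent with SNR $\Gamma$, and a \emph{reserve} cell of its own with SNR one. Tree pixels hear no other cells.

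The \emph{word} of a branch cell is the sequence of marks on the path from the root to that cell, including its own. Let $A(v,a)$ be the set of branch cells at depth $L$ with word $a$, and add the probes and guards with $g=1$. Each tree has constant size, so the construction is polynomial.

Suppose that $\chi$ is a balanced coloring. In the tree of $v$, activate the branch cells whose word is a prefix of $\chi(v)$, and let each use all its resources for its own pixel. Every remaining tree pixel is served by its reserve cell, and the other reserve cells stay idle. The root has SINR one. A pixel with an active parent has exactly one active branch cell, and SINR $\Gamma/(1+\Gamma)\in[1/2,1]$. A pixel with an idle parent has no active branch cell, and its reserve cell has SINR one. Since $\ln(3/2)>1/3$, all these demands are met. By Lemma~\ref{lem:probe}(a), the first case holds.

Now suppose that the hypergraph is uncolorable, and that some fixed-power plan has capacity $t\ge t_0$. Every pixel then has rate at least $t_0/3$, and a cell of load $\rho$ delivers a total rate of at most $\rho\Lambda$. Put $\theta_0=t_0/(18\Lambda)$. We claim that every tree contains, at every depth, a branch cell of load at least $\theta_0$.

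At depth one, one of the two branch cells delivers at least $t_0/6$ to the root, so its load is at least $t_0/(6\Lambda)$. Next, consider a branch cell of load at least $\theta_0$ at depth $h<L$. In each of its $N$ child pixels, the reserve cell has SINR, and hence rate, at most
\[
\frac1{\Gamma\theta_0}=\frac{18\Lambda}{\Gamma t_0}=\frac{t_0}{9}.
\]
The parent itself gives one of these pixels a rate of at most $\Lambda/N\le t_0^2/162$. This is at most $t_0/9$, because $\Lambda\le\Gamma$ implies $t_0<18$. The two branch cells of that pixel must therefore deliver at least $t_0/9$, and one of them has load at least $t_0/(18\Lambda)=\theta_0$. The claim follows by induction.

Thus every vertex has a label cell with $x_i\ge\theta_0$. Lemma~\ref{lem:probe}(b) gives $\theta_0\le9/(qt)\le9/(qt_0)$, that is, $t_0^2\le162\Lambda/q$. This contradicts $q>\Gamma$, so the second case holds. Theorem~\ref{theo:gl} completes the proof.
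\end{IEEEproof}

By Theorems~\ref{theo:fixedalg} and \ref{theo:fixedhard}, the approximation threshold of the fixed-power problem lies between $\frac1{13}\sqrt{\Gamma/\ln(1+\Gamma)}$ and $4\sqrt\Gamma$. The hard networks have good plans with SINRs of at most one. Against those plans, an algorithm that may lower the powers attains any factor above $\varphi(1)=2\ln2$.

\section{Numerical Illustration}
\label{sec:numerical}

Table~\ref{tab:phi} lists values of the optimal factor. The numbers are evaluations of \eqref{eq:phi}, and no network simulation is involved. At low SINR the algorithm is nearly exact, and at high SINR each further 10~dB adds about $2.3$ to the factor.

\begin{table}[ht]
\caption{The best factor attainable against plans with SINRs at most $\gamma$}
\label{tab:phi}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\gamma$ (dB) & $-10$ & $0$ & $10$ & $20$ & $40$ & $60$\\
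\hline
$\varphi(\gamma)$ & $1.05$ & $1.39$ & $2.64$ & $4.66$ & $9.21$ & $13.82$\\
\hline
\end{tabular}
\end{table}

Because \eqref{eq:Phi} averages over resource units, a few users close to an antenna have little effect on the guarantee. Against any plan whose cells average at most 2~bit/s/Hz, the factor is $1+2\ln2\approx2.39$, whatever the peak SINR. For peak efficiencies of 4, 6 and 8~bit/s/Hz, the thresholds are $2.96$, $4.22$ and $5.57$. These are worst-case values over all gain matrices. The constants in the fixed-power bounds have not been optimized, and those bounds are mainly of asymptotic interest.

\section{Conclusions}
\label{sec:conclusion}

We have determined how closely the joint choice of serving areas, powers and loads in a load-coupled network can be optimized in polynomial time. Counting a cell's own power as interference turns the problem into a linear system, at the cost of the factor $(1+1/\gamma)\ln(1+\gamma)$, and no polynomial-time algorithm can guarantee a smaller loss unless P\,=\,NP. Both power control and the division of a few pixels are needed for this guarantee. Without the first, the loss grows essentially as the square root of the SNR, and without the second it is unbounded.

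Two questions remain. Our fixed-power bounds differ by a factor of order $\sqrt{\log\Gamma}$. Moreover, the hard networks use general gain matrices, so better guarantees may be possible when the gains follow a path-loss law in the plane.

\begin{thebibliography}{99}

\bibitem{SiYu12}
I.~Siomina and D.~Yuan.
Analysis of cell load coupling for LTE network planning and optimization.
{\em IEEE Transactions on Wireless Communications}, 11:2287--2297, 2012. arXiv:1201.4116.

\bibitem{SiFuFo09}
I.~Siomina, A.~Furusk{\"a}r, and G.~Fodor.
A mathematical framework for statistical QoS and capacity studies in OFDM networks.
{\em Proc.\ of IEEE PIMRC}, 2009.

\bibitem{MaKo10}
K.~Majewski and M.~Koonert.
Conservative cell load approximation for radio networks with Shannon channels and its application to LTE network planning.
{\em Proc.\ of the Advanced International Conference on Telecommunications}, 2010.

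\bibitem{FeFe12}
A.~J.~Fehske and G.~P.~Fettweis.
Aggregation of variables in load models for interference-coupled cellular data networks.
{\em Proc.\ of IEEE ICC}, 2012.

\bibitem{CaShSt16}
R.~L.~G.~Cavalcante, Y.~Shen, and S.~Sta{\'n}czak.
Elementary properties of positive concave mappings with applications to network planning and optimization.
{\em IEEE Transactions on Signal Processing}, 64, 2016.

\bibitem{HoYuLeSu15}
C.~K.~Ho, D.~Yuan, L.~Lei, and S.~Sun.
On power and load coupling in cellular networks for energy optimization.
arXiv:1402.5726, 2014.

\bibitem{YoYuLe18}
L.~You, D.~Yuan, L.~Lei, S.~Sun, S.~Chatzinotas, and B.~Ottersten.
Resource optimization with load coupling in multi-cell NOMA.
arXiv:1708.05281, 2017.

\bibitem{SiYu12b}
I.~Siomina and D.~Yuan.
Load balancing in heterogeneous LTE: Range optimization via cell offset and load-coupling characterization.
{\em Proc.\ of IEEE ICC}, 2012.

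\bibitem{YoYu17}
L.~You and D.~Yuan.
Load optimization with user association in cooperative and load-coupled LTE networks.
{\em IEEE Transactions on Wireless Communications}, 16, 2017. arXiv:1602.07255.

\bibitem{YoLeYu16}
L.~You, L.~Lei, and D.~Yuan.
Range assignment for power optimization in load-coupled heterogeneous networks.
arXiv:1602.08466, 2016.

\bibitem{YaXuSh18}
Z.~Yang, W.~Xu, J.~Shi, H.~Xu, and M.~Chen.
Association and load optimization with user priorities in load-coupled heterogeneous networks.
arXiv:1710.06587, 2017.

\bibitem{YeRoCh13}
Q.~Ye, B.~Rong, Y.~Chen, M.~Al-Shalash, C.~Caramanis, and J.~G.~Andrews.
User association for load balancing in heterogeneous cellular networks.
{\em IEEE Transactions on Wireless Communications}, 12:2706--2716, 2013.

\bibitem{AnSiYe14}
J.~G.~Andrews, S.~Singh, Q.~Ye, X.~Lin, and H.~S.~Dhillon.
An overview of load balancing in HetNets: Old myths and open problems.
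{\em IEEE Wireless Communications}, 21, 2014. arXiv:1307.7779.

\bibitem{YaHu95}
R.~D.~Yates and C.-Y.~Huang.
Integrated power control and base station assignment.
{\em IEEE Transactions on Vehicular Technology}, 44:638--644, 1995.

\bibitem{Ha95}
S.~V.~Hanly.
An algorithm for combined cell-site selection and power control to maximize cellular spread spectrum capacity.
{\em IEEE Journal on Selected Areas in Communications}, 13:1332--1340, 1995.

\bibitem{SuHoLu15}
R.~Sun, M.~Hong, and Z.-Q.~Luo.
Joint downlink base station association and power control for max-min fairness: Computation and complexity.
{\em IEEE Journal on Selected Areas in Communications}, 33, 2015. arXiv:1407.2791.

\bibitem{VaBjLa16}
T.~Van~Chien, E.~Bj{\"o}rnson, and E.~G.~Larsson.
Joint power allocation and user association optimization for massive MIMO systems.
{\em IEEE Transactions on Wireless Communications}, 15, 2016. arXiv:1601.02436.

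\bibitem{LeShTa90}
J.~K.~Lenstra, D.~B.~Shmoys, and {\'E}.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
{\em Mathematical Programming}, 46:259--271, 1990.

\bibitem{GuLe18}
V.~Guruswami and E.~Lee.
Strong inapproximability results on balanced rainbow-colorable hypergraphs.
{\em Combinatorica}, 38:547--599, 2018. ECCC report TR14-043.

\bibitem{ChKh04}
C.~Chekuri and S.~Khanna.
On multidimensional packing problems.
{\em SIAM Journal on Computing}, 33:837--851, 2004.

\bibitem{Sa21}
S.~Sandeep.
Almost optimal inapproximability of multidimensional packing problems.
{\em Proc.\ of IEEE FOCS}, 2021. arXiv:2101.02854.

\end{thebibliography}

\end{document}
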